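# A DIRECT PROOF OF SUBGEOMETRIC ERGODICITY FOR STRONG MARKOV PROCESSES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the Fort–Roberts criterion, which derives subgeometric $f$-ergodicity from modulated moments of a delayed return-time to a petite set. The proof uses no splitting, coupling or renewal theory, and no earlier ergodic theorem. We also show by an example that the published statement needs a small correction, which concerns a null set of starting points and irregular pairs of Young functions.

**1. Introduction.** Let $(P^t)_{t\ge0}$ be the semigroup of a strong Markov process with invariant distribution $\pi$. Theorem 1 of Fort and Roberts [8] obtains the limit

$$\lim_{t\to\infty} r(t)\|P^t(x,\cdot)-\pi\|_f=0 \tag{1}$$

from two moment conditions on the return-time to a petite set, for a scale of subgeometric rates $r$ and functions $f\ge1$. Our purpose is to prove that theorem directly.

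The main step is to show that $\int_0^\infty r(t)\|\xi P^t\|\,dt$ is finite for suitable signed measures $\xi$ of total mass zero. Suppose it is not, and normalize the measures $\int_0^N r(t)|\xi P^t|\,dt$. Since $r$ grows slowly, these probability measures are asymptotically invariant, and the return-time condition then forces almost all of their mass into a single small set. But the positive and negative parts of $\xi P^t$ cancel when both charge a small set, so such a set can hold at most half of the mass. This contradiction proves integrability, and (1) follows by summing a telescoping series.

The rest of this section fixes the notation and reviews earlier proofs. Section 2 states the results, and Section 3 gives the example. The proofs are in Section 4, which does not depend on Section 3.

### 1.1. *Definitions and notation.*

As in [8], $X$ is a Borel right process on a locally compact separable metric space $\mathcal X$, with laws $\mathbb P_x$ and Markov semigroup $(P^t)$. "Measurable" means universally measurable. For a finite signed measure $\xi=\xi^+-\xi^-$, put $|\xi|=\xi^++\xi^-$, $\|\xi\|_f=|\xi|(f)$ and $\|\xi\|=|\xi|(\mathcal X)$. The letter $c$ denotes a finite positive constant that may change from line to line, and $u\asymp v$ means $c^{-1}v\le u\le cv$.

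A *sampled kernel* is a kernel $\int P^s\rho(ds)$, where $\rho$ is a probability measure on $\mathbb R_+$. Sampled kernels commute, and their products are sampled kernels. A nonempty Borel set is *petite* if some sampled kernel $K(x,\cdot)$ dominates a fixed nonzero measure for all $x$ in the set. It is *small* if one can take $K=P^T$ for some $T>0$.

The skeleton $P^m$, $m>0$, is *irreducible* if, for some nonzero $\sigma$-finite measure $\psi$, $\psi(A)>0$ implies $\sum_jP^{jm}(x,A)>0$ for all $x$. The process is *Harris-recurrent* if, for some nonzero $\sigma$-finite measure $\phi$, $\phi(A)>0$ implies $\int_0^\infty \mathbb 1_A(X_s)\,ds=\infty$ $\mathbb P_x$-a.s. for all $x$.

Rates are nonnegative, locally bounded Borel functions on $\mathbb R_+$. The class $\Lambda_0$ consists of the nondecreasing rates $r\ge1$ with $\epsilon(t):=t^{-1}\log r(t)\downarrow0$. A rate is in $\Lambda$ if it is $\asymp$ to a member of $\Lambda_0$ near infinity. We call a nondecreasing rate $r\ge1$ *admissible* if

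$$r(t+s)\le r(t)r(s)\quad(s,t\ge0),\qquad \lim_{t\to\infty}\frac{r(t+s)}{r(t)}=1\quad(s\ge0). \tag{2}$$

Every $r\in\Lambda_0$ is admissible, because $r(t+s)\le r(t)e^{s\epsilon(t+s)}$ for $s,t>0$.

### 1.2. *Modulated moments and earlier proofs.*

For a closed set $C$ and $\delta>0$, put

$$\tau_C(\delta):=\inf\{t\ge\delta: X_t\in C\},\qquad G_C(x,f,r;\delta):=\mathbb E_x\Big[\int_0^{\tau_C(\delta)}r(s)f(X_s)\,ds\Big].$$

The proof uses two classical facts from stability theory. Neither concerns convergence, and the second serves only to identify the limit.

R1. If $P^m$ is irreducible, there are a Borel set $D$, an integer $k\ge1$ and a measure $\lambda$ with $\lambda(D)>0$ such that $P^{km}(x,\cdot)\ge\lambda$ for $x\in D$, and $\sum_jP^{jm}(x,D)>0$ for all $x\in\mathcal X$ ([15], Theorem 5.2.2).

R2. The nonzero $\sigma$-finite invariant measure of a Harris-recurrent right process is unique up to a constant factor [1, 9].

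The proof in [8] transfers the moment conditions to a skeleton chain, using the stability theory of Meyn and Tweedie [14, 16] and a geometric-trials estimate of Nummelin and Tuominen [18]. It then invokes the discrete-time theorem of Tuominen and Tweedie [19], which rests on splitting and renewal theory. A final argument with Egorov's theorem identifies the starting points. The concise version by Douc, Fort and Guillin [5] also relies on [19]. For $r=\mathbb 1$, Kontoyiannis and Meyn [12] obtain an integrability result close to our Proposition 9, again from the discrete-time theory.

Short direct proofs of subgeometric convergence are due to Douc, Moulines and Soulier [7], Hairer [10], and Cañizo and Mischler [3]. They start from return-time moments for a *pair* of chains, or from a concave drift inequality with a minorization on a large enough set. The criterion of [8] assumes neither. Bernou [2] discusses the difficulty of recovering such a drift inequality from return-times.

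Several of our tools are borrowed. Applying a drift inequality to $|\xi P^t|$ and gaining from cancellation is the method of [3], which builds on Hairer and Mattingly [11]. Time-dependent test functions come from [19], and a form of Lemma 7 with $r=\mathbb 1$ appears in [12]. Lemma 8 uses the potential kernel of a minorization, as in Nummelin [17]. The time averages are of Krylov–Bogolyubov type. Telescoping and interpolation by Young's inequality are standard [6, 7]. To our knowledge, the argument by contradiction in Proposition 9 and the example of Section 3 are new.

**2. Statements of the results.** Let $f_*:\mathcal X\to[1,\infty)$ be a Borel function and let $r_*\in\Lambda$. The moment conditions are

$$\sup_C G_C(\cdot,f_*,\mathbb 1;\delta)<\infty,\qquad \sup_C G_C(\cdot,\mathbb 1,r_*;\delta)<\infty. \tag{3}$$

Let $\mathcal I$ consist of $(\mathrm{Id},\mathbb 1)$, $(\mathbb 1,\mathrm{Id})$ and the pairs of inverses of complementary Young functions ([13], Chapter 1). If $\Psi=(\Psi_1,\Psi_2)\in\mathcal I$, then

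$$\Psi_1(u)\Psi_2(v)\le u+v. \tag{4}$$

Each $\Psi_i$ is concave, nondecreasing and nonnegative on $\mathbb R_+$, and positive on $(0,\infty)$. In particular,

$$\Psi_i(yu)\le y\,\Psi_i(u),\qquad y\ge1,\ u\ge0. \tag{5}$$

Put $r_\Psi:=\Psi_1(r_*)\vee1$, $f_\Psi:=\Psi_2(f_*)\vee1$ and

$$\mathcal S_\Psi:=\{x: G_C(x,\Psi_2(f_*),\Psi_1(r_*);\delta)<\infty\},$$

$$\mathcal S_*:=\{x: G_C(x,f_*,\mathbb 1;\delta)+G_C(x,\mathbb 1,r_*;\delta)<\infty\}.$$

THEOREM 1. *Suppose that:*

(i) *$X$ is Harris-recurrent, $\pi$ is its invariant measure, and $P^m$ is irreducible for some $m>0$.*

(ii) *Condition (3) holds for a closed petite set $C$ and some $\delta>0$.*

(iii) *$P^tf_*\le cf_*$ for all $t\le m$.*

*Then $\pi$ is finite. Once it is normalized, $\pi(f_*)<\infty$ and $\pi(\mathcal S_*)=1$. For every $\Psi\in\mathcal I$ we have $\mathcal S_*\subset\mathcal S_\Psi$, so that $\pi(\mathcal S_\Psi)=1$. The limit*

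$$\lim_{t\to\infty}r_\Psi(t)\|P^t(x,\cdot)-\pi\|_{f_\Psi}=0 \tag{6}$$

*holds:*

(a) *for all $x\in\mathcal S_\Psi$ if $r_\Psi\in\Lambda$, and more generally if*

$$r_\Psi(t+s)\le c\,r_\Psi(t)r_\Psi(s),\qquad s,t\ge0; \tag{7}$$

(b) *for all $x\in\mathcal S_*$, whatever the pair $\Psi$.*

Section 4.2 deduces Theorem 1 from the following statement about a single pair $(f,r)$, which is proved in Section 4.1.

THEOREM 2. *Assume condition (i) of Theorem 1. Let $r$ be admissible, and let $f:\mathcal X\to[1,\infty)$ be a Borel function with $P^tf\le cf$ for $t\le m$. Let $C$ be a closed petite set on which $G:=G_C(\cdot,f,r;\delta)$ is bounded. Then $\pi$ is finite. Once it is normalized, $\pi(f)<\infty$, $\pi(G<\infty)=1$, and*

$$\lim_{t\to\infty}r(t)\|\mu P^t-\pi\|_f=0$$

*for every probability measure $\mu$ with $\mu(G)<\infty$.*

REMARK 3. Theorem 1 differs from the statement printed in [8] in one respect: there, (6) is asserted on $\mathcal S_\Psi$ for every pair. The discussion preceding that statement assumes $\Psi_1(r_*)\in\Lambda$, and Lemma 19 of [8] claims that $r_\Psi\in\Lambda$ always holds. Proposition 5 below shows that this lemma is false, and that the printed statement fails with it. Part (a) is the printed statement for every pair for which the conclusion of the lemma is true. For the other pairs, part (b) omits only the $\pi$-null set $\mathcal S_\Psi\setminus\mathcal S_*$.

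REMARK 4. Condition (7) holds for every $r_*\in\Lambda$ when $\Psi_1$ is a power. By (5), it holds for every $\Psi$ when $r_*$ is polynomial or logarithmic. The drift criterion of [8], Corollary 6, is also unaffected by the correction, since $\mathcal S_*=\mathcal X$ there.

**3. Example.** We show that the proviso in Theorem 1(a) cannot be dropped.

PROPOSITION 5. *There are a process satisfying (i)–(iii), a pair $\Psi\in\mathcal I$ and a point $z\in\mathcal S_\Psi$ at which (6) fails.*

PROOF. *The pair.* Let $r_*(t)=e^{\sqrt t}\in\Lambda_0$, $t_1=100$, $b_n=r_*(t_n)$ and $t_{n+1}=b_n$. Put

$$\Psi_1(u):=\Big(\sum_{k\ge1}\min(u/b_k,\,b_k)\Big)^{1/2}.$$

This function is concave, strictly increasing and unbounded. It is at most a multiple of $\sqrt u$, with equality near $0$. It is therefore the inverse of a Young function. Let $\Psi_2$ be the inverse of the complementary function, so that $\Psi_1(u)\Psi_2(u)\ge u$ ([13], Chapter 1).

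Splitting the sum at $k=n$ gives $\Psi_1(b_n)^2\le2t_n+2\le t_n^2$. The $n$th term alone gives $\Psi_1(r_*(2t_n))^2\ge b_n^{\sqrt2-1}$. Hence

$$r_\Psi(t_n)\le t_n,\qquad r_\Psi(2t_n)\ge b_n^{1/5},\qquad \Psi_2(b_n)\ge b_n/t_n. \tag{8}$$

In particular (7) fails, and $r_\Psi\notin\Lambda$. By (5), we still have $r_\Psi(t+s)\le r_\Psi(t)r_*(s)$.

*The process.* Let $\mathcal X$ be the disjoint union of two points $o,z$ and of intervals $I_n=[0,t_n+1)$ and $J_n=[0,t_n)$, $n\ge1$. At $o$ and at $z$, the process waits for a standard exponential time. From $o$ it jumps to the origin of $I_n$ with probability $p_n\propto t_n^{-2}b_n^{-1}$. From $z$ it jumps to the origin of $J_n$ with probability $q_n\propto t_n^{-3}$. It crosses each interval at unit speed and then jumps to $o$. This piecewise deterministic process is a Borel right process [4].

Take $C=\{o\}$ and $\delta=m=1$. Let $f_*=b_n$ on $I_n$ and $f_*=1$ elsewhere. Condition (i) holds because the holding point $o$ is reached almost surely from everywhere. Both moments in (3) are at most $c\sum_np_nt_nb_n<\infty$. Condition (iii) holds because $P^tf_*\le f_*+1+\sum_np_nb_n$ for $t\le1$. The measure $\pi$ is proportional to the mean occupation measure of a cycle from $o$, so it has density $\pi(\{o\})p_n>0$ on $I_n$.

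Under $\mathbb P_z$, we have $\tau:=\tau_C(1)=t_\kappa+\zeta$, where $\kappa$ has law $(q_n)$ and $\zeta$ is an independent standard exponential variable. Before $\tau$ we have $f_*(X_s)=1$, and by (8)

$$\mathbb E_z[\tau\, r_\Psi(\tau)]\le\sum_nq_nt_n\,\mathbb E_z[(t_n+\zeta)r_*(\zeta)]<\infty.$$

Thus $z\in\mathcal S_\Psi$.

*Failure of (6).* Let $\varphi_n$ equal $\Psi_2(b_n)$ on $[t_n,t_n+1)\subset I_n$ and vanish elsewhere. Then $0\le\varphi_n\le f_\Psi$, and $\pi(\varphi_n)\ge c^{-1}t_n^{-3}$ by (8). The event $\{\tau\ge t_n\}$ has probability at least $q_n$, and on it $\varphi_n(X_{2t_n})=0$ a.s. On its complement, $\tau\le t_{n-1}+\zeta$. Since $o\in\mathcal S_*$, Theorem 1(b) gives there, for large $n$,

$$|P^{2t_n-\tau}\varphi_n(o)-\pi(\varphi_n)|\le\frac1{r_\Psi(2t_n-\tau)}\le\frac{r_*(\tau)}{r_\Psi(2t_n)}\le\frac{t_n\,r_*(\zeta)}{r_\Psi(2t_n)}.$$

By the strong Markov property and (8),

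$$r_\Psi(2t_n)\{\pi(\varphi_n)-P^{2t_n}\varphi_n(z)\}\ge c^{-1}b_n^{1/5}t_n^{-6}-ct_n\longrightarrow\infty.\qquad\square$$

**4. Proofs of Section 2.**

### 4.1. *Proof of Theorem 2.*

The assumptions of Theorem 2 are in force throughout this subsection. The three lemmas use, in turn, the irreducible skeleton, the moment bound and the petiteness of $C$.

LEMMA 6. *$\mathcal X$ is the union of an increasing sequence of small sets $D_n$.*

PROOF. Take $D,k,\lambda$ from R1, and write $\alpha\succeq\lambda$ if the measure $\alpha$ dominates a positive multiple of $\lambda$. By R1, every nonzero measure $\alpha$ satisfies $\alpha P^{jm}\succeq\lambda$ for some integer $j$.

The set $\Gamma:=\{u\ge0:\lambda P^{um}\succeq\lambda\}$ is closed under addition and contains $k$. Taking $\alpha=\lambda P^{m/k}$ shows that it contains $j+1/k$ for some integer $j$, and hence $jk+1$. Since $k$ and $jk+1$ are coprime, $\Gamma$ contains all integers from some $n_0$ on.

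The sets $D_n:=\{x:\max_{0\le j\le n}P^{jm}(x,D)\ge1/n\}$ increase to $\mathcal X$. For $x\in D_n$, the measure $P^{(n+k+n_0)m}(x,\cdot)$ dominates one of the finitely many measures $n^{-1}\lambda P^{(n-j+n_0)m}$, $0\le j\le n$. Each of these is $\succeq\lambda$, so $D_n$ is small. $\square$

Write $\tau:=\tau_C(\delta)$. For a Borel function $0\le g\le f$, define $\bar g:=\int_0^\delta P^sg\,ds$ and

$$V_tg(x):=\mathbb E_x\Big[\int_0^\tau r(t+s)g(X_s)\,ds\Big],\qquad Hg(x):=r(2\delta)\,\mathbb E_x\big[V_0g(X_\tau)\mathbb 1_{\tau<2\delta}\big].$$

Thus $V_0f=G$. Since $C$ is closed and the paths are right-continuous, $X_\tau\in C$ on $\{\tau<\infty\}$. With $M:=r(2\delta)\sup_CG$, we therefore have

$$V_0g\le V_tg\le r(t)G,\qquad Hg(x)\le M\,\mathbb P_x(\tau<2\delta). \tag{9}$$

LEMMA 7. *For $t\ge0$ and $0\le u\le\delta$,*

$$r(t)\int_0^uP^sg\,ds+P^uV_{t+u}g\le V_tg+r(t)Hg.$$

*In particular, $P^tG\le G+r(0)M\lceil t/\delta\rceil$ for all $t\ge0$.*

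PROOF. By the Markov property,

$$P^uV_{t+u}g(x)=\mathbb E_x\Big[\int_u^{\tau_C(u+\delta)}r(t+s)g(X_s)\,ds\Big].$$

So the left-hand side of the claim is at most $\mathbb E_x[\int_0^{\tau_C(2\delta)}r(t+s)g(X_s)\,ds]$. The integral up to $\tau$ contributes $V_tg(x)$. If $\tau\ge2\delta$, then $\tau_C(2\delta)=\tau$ and nothing remains. If $\tau<2\delta$, then $r(t+\tau+s)\le r(t)r(2\delta)r(s)$, and $\tau_C(2\delta)\le\tau_C(\tau+\delta)$ because $\tau\ge\delta$. The strong Markov property at $\tau$ then bounds the remainder by $r(t)Hg(x)$.

With $t=0$ and $g=f$, this and (9) give $P^uG\le G+r(0)M$ for $u\le\delta$. The last claim follows by iteration. $\square$

LEMMA 8. *Let $g_n\le1$ be Borel functions decreasing pointwise to $0$. There are a sampled kernel $K$, bounded measurable functions $W_n\ge0$ and numbers $\varepsilon_n\to0$ such that*

$$Hg_n\le W_n-KW_n+\varepsilon_n.$$

PROOF. Choose a sampled kernel $K_0$, a probability measure $\nu_0$ and $\gamma\in(0,1]$ such that $K_0(x,\cdot)\ge\gamma\nu_0$ on $C$. Put

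$$R:=\int_0^\infty e^{-s}P^s\,ds,\qquad K:=RK_0=K_0R,\qquad \nu:=\nu_0R,\qquad h(x):=\gamma\,\mathbb E_x[e^{-\tau}].$$

For Borel $\varphi\ge0$, the strong Markov property gives

$$K\varphi(x)\ge\mathbb E_x\Big[\int_\tau^\infty e^{-s}K_0\varphi(X_s)\,ds\Big]=\mathbb E_x\big[e^{-\tau}K_0R\varphi(X_\tau)\big]\ge h(x)\nu(\varphi).$$

Hence $Q(x,\cdot):=K(x,\cdot)-h(x)\nu$ is a nonnegative kernel. Since $h=\mathbb 1-Q\mathbb 1$, we have $\sum_{j\ge0}Q^jh\le1$. By (9), $Hg_n\le ch$ uniformly in $n$. So $W_n:=\sum_{j\ge0}Q^jHg_n$ is bounded, and

$$Hg_n=W_n-QW_n\le W_n-KW_n+\nu(W_n).$$

As $H$ is a bounded kernel, $Hg_n\to0$ pointwise. Dominated convergence for the measure $\sum_j\nu Q^j$, with dominating function $ch$, gives $\varepsilon_n:=\nu(W_n)\to0$. $\square$

PROPOSITION 9. *Let $\xi$ be a finite signed measure with $\xi(\mathcal X)=0$ and $|\xi|(G)<\infty$, and put $\xi_t:=\xi P^t$. Then*

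$$\int_0^\infty r(t)\,|\xi_t|(\bar f)\,dt<\infty.$$

PROOF. The Borel $\sigma$-field of $\mathcal X$ is countably generated, so $t\mapsto|\xi_t|$ is a kernel. By positivity of $P^s$,

$$|\xi_{t+s}|\le|\xi_t|P^s. \tag{10}$$

In particular, $a(t):=\|\xi_t\|$ is nonincreasing. For integers $N\ge1$, put

$$\eta_N:=\int_0^Nr(t)|\xi_t|\,dt,\qquad A_N:=\eta_N(\mathcal X)=\int_0^Nr(t)a(t)\,dt.$$

*Step 1: reduction to total variation.* Let $0\le g\le f$ be Borel, and put $v(t):=|\xi_t|(V_tg)$. By (9) and (10), $v(t)\le r(t)|\xi|(P^tG)$, which is locally bounded by Lemma 7. Integrate the inequality of Lemma 7, with $u=\delta$, against $|\xi_t|$ and use (10):

$$r(t)|\xi_t|(\bar g)\le v(t)-v(t+\delta)+r(t)|\xi_t|(Hg).$$

Integration over $[0,N]$ gives

$$\eta_N(\bar g)\le\int_0^\delta v(t)\,dt+\eta_N(Hg). \tag{11}$$

Since $Hf\le M$, it suffices to show that $A_N$ is bounded.

Suppose instead that $A_N\to\infty$. For bounded measurable $\varphi$, put

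$$L(\varphi):=\limsup_{N\to\infty}\eta_N(\varphi)/A_N.$$

The functional $L$ is monotone, subadditive and positively homogeneous, and $L(\mathbb 1)=1$.

*Step 2: asymptotic invariance.* Fix $s\ge0$. For any measurable function $w$ on $\mathbb R_+$ with $0\le w\le a$,

$$\int_0^Nr(t)w(t)\,dt\le\int_0^sr(t)a(t)\,dt+\int_0^Nr(t+s)w(t+s)\,dt.$$

Since $w(t+s)\le a(t)$, it follows that

$$\int_0^Nr(t)\{w(t)-w(t+s)\}\,dt\le\int_0^sr(t)a(t)\,dt+\int_0^N\{r(t+s)-r(t)\}a(t)\,dt=o(A_N), \tag{12}$$

where the last equality uses the limit in (2) and $A_N\to\infty$.

Take $w(t)=|\xi_t|(W)$ with $0\le W\le1$. By (10), $w(t+s)\le|\xi_t|(P^sW)$, so $L(W-P^sW)\le0$. The ratios $\eta_N(W-P^sW)/A_N$ are at most $1$, so Fatou's lemma lets us average over $s$. After scaling $W$, we obtain

$$L(W-KW)\le0 \tag{13}$$

for every sampled kernel $K$ and every bounded measurable $W\ge0$.

*Step 3: large small sets hold almost all the mass.* Let $g_n:=\mathbb 1_{\mathcal X\setminus D_n}$, with $D_n$ from Lemma 6. Then

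$$\delta L(g_n)\le L(\bar g_n)\le L(Hg_n)\le\varepsilon_n\longrightarrow0.$$

The first inequality is (13) for the sampled kernel $\delta^{-1}\int_0^\delta P^s\,ds$. The second is (11). The third follows from Lemma 8 and (13).

*Step 4: no small set holds more than half.* Fix $n$, and choose $T>0$ and a nonzero measure $\lambda_n$ such that $P^T(x,\cdot)\ge\lambda_n$ on $D_n$. Both $\xi_t^+$ and $\xi_t^-$ have mass $a(t)/2$, so both give $D_n$ a mass of at least

$$\beta(t):=a(t)/2-|\xi_t|(g_n).$$

The two measures $\xi_t^\pm P^T-\beta(t)\lambda_n$ are therefore nonnegative, whatever the sign of $\beta(t)$. Their difference is $\xi_{t+T}$, so adding their masses gives

$$a(t+T)\le a(t)-2\|\lambda_n\|\beta(t).$$

By (12) with $w=a$ and $s=T$,

$$A_N/2-\eta_N(g_n)=\int_0^Nr(t)\beta(t)\,dt\le o(A_N).$$

Thus $L(g_n)\ge1/2$ for every $n$, which contradicts Step 3. $\square$

PROOF OF THEOREM 2. Iterating the assumption on $f$ gives $P^uf\le cf$ for $u\le2\delta$. Hence $P^uf\le cP^sf$ for $0\le s\le\delta\le u\le2\delta$, and averaging over $s$ gives $P^uf\le c\bar f$ for $\delta\le u\le2\delta$.

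Let $\xi$ be as in Proposition 9, and let $t\ge2\delta$. By (2) and (10),

$$r(t)\|\xi_t\|_f\le r(2\delta)r(s)|\xi_s|(P^{t-s}f)\le c\,r(s)|\xi_s|(\bar f),\qquad t-2\delta\le s\le t-\delta.$$

Average over $s$, apply the result at the times $t+j\delta$, and sum. Since $r$ is nondecreasing,

$$r(t)\sum_{j\ge0}\|\xi_{t+j\delta}\|_f\le c\int_{t-2\delta}^\infty r(s)|\xi_s|(\bar f)\,ds. \tag{14}$$

By Proposition 9, the right-hand side is finite and tends to $0$ as $t\to\infty$.

Let $\mu$ be a probability measure with $\mu(G)<\infty$; a point mass in $C$ is one. By Lemma 7, (14) applies to $\xi=\mu-\mu P^u$ for every $u>0$. The case $u=\delta$ shows that $\mu P^{j\delta}$ converges in $f$-norm to a probability measure $\pi'$. Moreover $\pi'(f)<\infty$, because $\mu P^{2\delta}(f)\le c\mu(\bar f)\le c\mu(G)$. For general $u$, (14) gives $\|\mu P^{j\delta}-\mu P^{j\delta}P^u\|\to0$, so $\pi'P^u=\pi'$. By R2, $\pi$ is finite and, once normalized, equals $\pi'$.

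For each $t$, we now have $\mu P^{j\delta}P^t\to\pi P^t=\pi$ in total variation. Therefore

$$\mu P^t-\pi=\sum_{j\ge0}\xi_{t+j\delta}\qquad\text{with }\xi=\mu-\mu P^\delta,$$

and (14) yields $r(t)\|\mu P^t-\pi\|_f\to0$. Finally, $\mu P^{j\delta}(G=\infty)=0$ for all $j$ by Lemma 7, so $\pi(G=\infty)=0$. $\square$

### 4.2. *Proof of Theorem 1.*

Choose $r_0\in\Lambda_0$ and $t_0$ such that $r_*\asymp r_0$ on $[t_0,\infty)$. By (5), $\Psi_1(r_*)\asymp\Psi_1(r_0)$ on $[t_0,\infty)$. Also $r_\Psi\asymp\Psi_1(r_0)$ on $\mathbb R_+$, and $f_\Psi\asymp\Psi_2(f_*)$ on $\mathcal X$. Since $r_0\le c(r_*+1)$ and $f_*\ge1$, (4) gives

$$r_\Psi(t)f_\Psi(y)\le c\{r_*(t)+f_*(y)\},\qquad t\ge0,\ y\in\mathcal X. \tag{15}$$

Hence $\mathcal S_*\subset\mathcal S_\Psi$, and $G_C(\cdot,f_\Psi,r_\Psi;\delta)$ is bounded on $C$ by (3).

(a) If $r_\Psi\in\Lambda$, then $r_\Psi$ is $\asymp$ to a member of $\Lambda_0$ on all of $\mathbb R_+$, and (7) follows from (2). So assume (7). A large enough constant multiple $r$ of $\Psi_1(r_0)$ is then submultiplicative and at least $1$. It is admissible, because (5) gives

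$$1\le r(t+s)/r(t)\le r_0(t+s)/r_0(t).$$

By Jensen's inequality, (iii) and (5), $P^tf_\Psi\le cf_\Psi$ for $t\le m$. Thus Theorem 2 applies to $(f_\Psi,r)$.

Since $\int_0^{t_0}P^sf_\Psi(x)\,ds\le cf_\Psi(x)<\infty$, the values of the rate on $[0,t_0]$ do not affect the finiteness of the modulated moment. Hence $\{G<\infty\}=\mathcal S_\Psi$. Theorem 2 now shows that $\pi$ is finite, that $\pi(f_\Psi)<\infty$ and $\pi(\mathcal S_\Psi)=1$, and that (6) holds on $\mathcal S_\Psi$.

(b) The pairs $(\mathrm{Id},\mathbb 1)$ and $(\mathbb 1,\mathrm{Id})$ satisfy (7), and $\mathcal S_*$ is the intersection of their two sets $\mathcal S_\Psi$. By the proof of (a), $\pi$ is finite, $\pi(f_*)<\infty$ and $\pi(\mathcal S_*)=1$. For any $\Psi\in\mathcal I$, integrating (15) against $|P^t(x,\cdot)-\pi|$ gives

$$r_\Psi(t)\|P^t(x,\cdot)-\pi\|_{f_\Psi}\le c\,r_*(t)\|P^t(x,\cdot)-\pi\|+c\,\|P^t(x,\cdot)-\pi\|_{f_*}.$$

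For $x\in\mathcal S_*$, both terms on the right tend to $0$ by (a). $\square$

## REFERENCES

[1] Azéma, J., Kaplan-Duflo, M. and Revuz, D. (1967). Mesure invariante sur les classes récurrentes des processus de Markov. *Z. Wahrsch. Verw. Gebiete* **8** 157–181.

[2] Bernou, A. (2020). On subexponential convergence to equilibrium of Markov processes. arXiv:2004.12826.

[3] Cañizo, J. A. and Mischler, S. (2021). Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups. arXiv:2110.09650.

[4] Davis, M. H. A. (1993). *Markov Models and Optimization.* Chapman and Hall, London.

[5] Douc, R., Fort, G. and Guillin, A. (2009). Subgeometric rates of convergence of $f$-ergodic strong Markov processes. *Stochastic Process. Appl.* **119** 897–923.

[6] Douc, R., Moulines, E., Priouret, P. and Soulier, P. (2018). *Markov Chains.* Springer, Cham.

[7] Douc, R., Moulines, E. and Soulier, P. (2007). Subgeometric ergodicity of Markov chains. arXiv:0706.1837.

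[8] Fort, G. and Roberts, G. O. (2005). Subgeometric ergodicity of strong Markov processes. *Ann. Appl. Probab.* **15** 1565–1589.

[9] Getoor, R. K. (1980). Transience and recurrence of Markov processes. *Séminaire de Probabilités XIV. Lecture Notes in Math.* **784** 397–409. Springer, Berlin.

[10] Hairer, M. (2016). Convergence of Markov processes. Lecture notes.

[11] Hairer, M. and Mattingly, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI* 109–117. Birkhäuser, Basel.

[12] Kontoyiannis, I. and Meyn, S. P. (2015). On the $f$-norm ergodicity of Markov processes in continuous time. arXiv:1512.00523.

[13] Krasnosel'skii, M. A. and Rutickii, Ya. B. (1961). *Convex Functions and Orlicz Spaces.* Noordhoff, Groningen.

[14] Meyn, S. P. and Tweedie, R. L. (1993). Generalized resolvents and Harris recurrence of Markov processes. *Contemp. Math.* **149** 227–250.

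[15] Meyn, S. P. and Tweedie, R. L. (1993). *Markov Chains and Stochastic Stability.* Springer, London.

[16] Meyn, S. P. and Tweedie, R. L. (1993). Stability of Markovian processes II: Continuous-time processes and sampled chains. *Adv. in Appl. Probab.* **25** 487–517.

[17] Nummelin, E. (1984). *General Irreducible Markov Chains and Non-Negative Operators.* Cambridge Univ. Press.

[18] Nummelin, E. and Tuominen, P. (1983). The rate of convergence in Orey's theorem for Harris recurrent Markov chains with applications to renewal theory. *Stochastic Process. Appl.* **15** 295–311.

[19] Tuominen, P. and Tweedie, R. L. (1994). Subgeometric rates of convergence of $f$-ergodic Markov chains. *Adv. in Appl. Probab.* **26** 775–798.
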